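\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\wt}{wt}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[equation]{Question}

\title[Steenrod closed parameter ideals and free $A_4$-actions]{Steenrod closed parameter ideals in $\F_2[a,b]$ and the dimensions of free $A_4$-actions on products of two spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify all Steenrod closed parameter ideals in the mod-$2$ cohomology of the Klein four-group, with no invariance hypothesis. We then use Morava $E$-theory to show that most of the ideals available for $A_4$ do not come from free actions. For large $m$, outside a logarithmic neighbourhood of the diagonal, this determines up to two values the dimensions $n<m$ for which $A_4$ acts freely on $S^n\times S^m$.
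\end{abstract}
\maketitle

\section{Introduction}

The spherical space form problem has a natural sequel: which finite groups act freely on a product of two spheres, and in which dimensions? The alternating group $A_4$ is a basic test case. It acts freely on $S^2\times S^3$, but Oliver \cite{Ol} proved that it acts freely on no $S^n\times S^n$. B{\l}aszczyk \cite{Bl} asked which products $S^n\times S^m$ occur.

The known restrictions come from Steenrod operations. Let $P\subset A_4$ be the Klein four-group and $R=H^*(BP;\F_2)=\F_2[a,b]$, so that $H^*(BA_4;\F_2)=R^{C_3}$. Put
\[c=a+b,\qquad u=a^2+ab+b^2,\qquad v=abc,\qquad \m=\langle a,b\rangle .\]
A \emph{parameter ideal} is an ideal generated by two coprime forms of positive degree. It is \emph{Steenrod closed} if the total square $\Sq$ maps it into itself. We write $\nu$ for the $2$-adic valuation. R\"uping, Stephan and Yal\c{c}{\i}n classified these ideals for $A_4$, extending work of Meyer and Smith \cite{MS03}. We quote their results in the form we need.

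\begin{theorem}[{\cite[Theorem~1.2, Proposition~7.4]{RSY}}]\label{thm:RSY}
A Steenrod closed parameter ideal of $R^{C_3}$ with a generator $v^k$ is a \emph{fibered} ideal $\langle v^k,u^l\rangle$ with $1\le k\le 2^{\nu(l)}$. The others form two recursively defined families, the \emph{twisted} and the \emph{mixed} ideals, and each has a generator of degree $2^i-2^j$ for some $i,j$.

If $X$ is a finite, free $A_4$-CW-complex with the mod-$2$ cohomology ring of $S^n\times S^m$, where $1\le n<m$, then the kernel $I(X)$ of $R^{C_3}\to H^*(X/A_4;\F_2)$ is such an ideal, with generators of degrees $n+1$ and $m+1$.
\end{theorem}

R\"uping and Stephan \cite{RS} later classified the $C_3$-invariant Steenrod closed parameter ideals of $R$. Our first result removes the symmetry altogether.

\begin{theorem}[Section~\ref{sec:class}]\label{thm:A}
The Steenrod closed parameter ideals of $\F_2[a,b]$ form two disjoint families. In both, $q$ is a power of $2$ and $\phi=a^ib^jc^k$ with $0\le i,j,k<q$.
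\begin{enumerate}
\item The ideals $\langle a^q,b^q\rangle:\phi$, where $\phi\notin\langle a^q,b^q\rangle$.
\item The ideals $\langle v^q/\phi,\ g^q\rangle$, where $\phi\in\langle a^q,b^q\rangle$ and $g$ is a form of odd degree coprime to $v$.
\end{enumerate}
\end{theorem}

The ideals of \cite{RSY,RS} are the cases $\phi=v^j$. In particular, all twisted and mixed ideals are given by the single formula $\langle a^q,b^q\rangle:v^j$ (Corollary~\ref{cor:inv}). As in \cite{Ol,RSY}, the proof descends along the Frobenius map. We carry out the descent on Macaulay duals, in the setting of \cite{MS05}.

Theorem~\ref{thm:RSY} leaves on the order of $r\log r$ pairs $n<m\le r$, and it is asked in \cite{RSY} which of the ideals are realized by actions. Our second result shows that most are not. It lowers the bound $2^{\nu(l)}$ to $2\nu(l)+2$.

\begin{theorem}[Section~\ref{sec:dim}]\label{thm:B}
Let $X$ be as in Theorem~\ref{thm:RSY}.
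\begin{enumerate}
\item If the generator of $I(X)$ of lower degree is not a power of $v$, in particular if $I(X)$ is mixed, then $m-n\le 6\log_2(m+4)+3$.
\item If $m\ge 2^{11}$ and $m-n>25\log_2 m$, then $I(X)=\langle v^k,u^l\rangle$, where
\[n=3k-1,\qquad m=2l-1,\qquad k\le 2\nu(l)+2 .\]
\end{enumerate}
\end{theorem}

For example, $A_4$ acts freely on neither $S^{130}\times S^{191}$ nor $S^{32}\times S^{2079}$, although the corresponding mixed and fibered ideals exist.

The bound on $k$ is nearly optimal. Write $\nu(l)=4i+j$ with $0\le j\le 3$, and let $\rho(l)=8i+2^j$ be the Hurwitz--Radon number. Then $2\nu(l)\le\rho(l)\le2\nu(l)+2$. An elementary construction (Proposition~\ref{prop:exist}) gives free actions of $\SO(3)\supset A_4$ on $S^{3k-1}\times S^{2l-1}$ for all $k\le\rho(l)$, apart from four small cases.

\begin{corollary}[Section~\ref{sec:dim}]\label{cor:C}
Call $(n,m)$ \emph{realizable} if there is a finite, free $A_4$-CW-complex homotopy equivalent to $S^n\times S^m$, where $1\le n<m$.
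\begin{enumerate}
\item Let $m=2l-1\ge2^{11}$ and $m-n>25\log_2m$. Suppose that $\nu(l)\le3$ or $\nu(l)\equiv3\pmod 4$. Then $(n,m)$ is realizable if and only if $n=3k-1$ with $k\le\rho(l)$.
\item The number of realizable pairs with $m\le r$ lies between $\frac43r+o(r)$ and $\frac{11}8r+o(r)$.
\end{enumerate}
\end{corollary}

To prove Theorem~\ref{thm:B}, we lift $I(X)$ to an ideal in a ring of level structures that is preserved by the Morava stabilizer group (Section~\ref{sec:lift}). We then show that an element which is almost invariant up to units has a number of zeros that is highly divisible by $2$ (Section~\ref{sec:almost}). The outcome is analogous to the invariance condition for the ideals $(p^i,v_1^j)$ in \cite{MRW}. We use Strickland's formulas for the stabilizer action, as presented by Beaudry \cite{Be}. The idea of producing further elements from isogenies of degree $3$ comes from Behrens and Lawson \cite{BL}.

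We do not settle B{\l}aszczyk's question completely. Near the diagonal, $O(\log^3r)$ candidate pairs with $m\le r$ remain. Away from it, at most two values of $k$ remain for each large $l$. The second gap is the same as the one between complex and real $K$-theory in the vector field problem \cite{Ad}, and we have not been able to close it.

\begin{question}
Does $k\le\rho(l)$ always hold in Theorem~\ref{thm:B}(2)?
\end{question}

\subsection*{Convention} A form is a homogeneous polynomial, and $q$ always denotes a power of $2$, possibly $1$.

\section{Recollection of Macaulay duality}

Let $R^\vee$ be the graded dual of $R$, with module structure $(f\theta)(f')=\theta(ff')$. A functional on forms of degree $n$ is said to have degree $n$. For any $\theta\in R^\vee$, a dimension count gives
\begin{equation}\label{eq:dual}
R\theta=\{\eta\in R^\vee \mid \Ann(\theta)\eta=0\}.
\end{equation}
The parameter ideals of $R$ are exactly the ideals $J=\Ann(\theta)$ with $\theta\ne0$ homogeneous; see \cite{MS05}. If the generators of $J$ have degrees $d_1,d_2$, then $\theta$ has degree $d_1+d_2-2$, called the \emph{socle degree}. All forms of larger degree lie in $J$. For a form $f\notin J$, the ideal $J:f=\Ann(f\theta)$ is a parameter ideal, and it equals $\m$ exactly when $f$ has the socle degree.

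Let $J^{[q]}$ be the ideal generated by the $q$-th powers of elements of $J$. The ring $R$ is free over its subring of $q$-th powers, with basis $a^ib^j$ for $0\le i,j<q$. Hence $(J:f)^{[q]}=J^{[q]}:f^q$.

Let $\kappa_q(f)$ be the $q$-th root of the coefficient of $(ab)^{q-1}$ in $f$, and put $\Phi_q\theta=\theta\circ\kappa_q$. Then $f^q\Phi_q\theta=\Phi_q(f\theta)$. Evaluating on the elements $a^{q-1-i}b^{q-1-j}f^q$ shows that
\begin{equation}\label{eq:indep}
\sum_{0\le i,j<q}a^ib^j\,\Phi_q\theta_{ij}=0\quad\Longrightarrow\quad \theta_{ij}=0\ \text{ for all }i,j.
\end{equation}
It follows that $\Ann(\phi\,\Phi_q\theta)=\Ann(\theta)^{[q]}:\phi$ for all $\theta\in R^\vee$ and $\phi\in R$.

We also use that a form killed by $\Sq^1$ is $f^2$ or $vf^2$, according to the parity of its degree \cite[Section~3]{RSY}.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item If $q\ge2$ and $v^{q-1}\in J^{[q]}$ for an ideal $J$, then $\m\subset J$.
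\item We have $v^j\in\m^{[q]}$ if and only if $j\ge q/2$.
\item If $J$ is a Steenrod closed parameter ideal and $\phi$ is a product of linear forms, then $J^{[q]}:\phi$ is Steenrod closed.
\end{enumerate}
\end{lemma}
\begin{proof}
In $v^{q-1}=\sum_{i=0}^{q-1}a^{q-1+i}b^{2q-2-i}$, the basis elements $a^{q-1}b^{q-2}$ and $a^{q-2}b^{q-1}$ have coefficients $b^q$ and $a^q$. This gives (1). For (2), note that $v\in\m^{[2]}$ and that $a^{2j}b^j$ occurs in $v^j$. For (3), the ring homomorphism $\Sq$ preserves $J^{[q]}$, and $\Sq(\phi)/\phi$ is a polynomial that is a unit modulo $J^{[q]}$.
\end{proof}

\section{Classification of Steenrod closed parameter ideals}\label{sec:class}

We begin with one step of the descent.

\begin{lemma}\label{lem:descent}
Let $J\ne\m$ be a parameter ideal closed under $\Sq^1$. Then $J=J_1^{[2]}:\phi$ for a divisor $\phi$ of $v$ and a parameter ideal $J_1$ of smaller socle degree. If $J$ contains no linear form, then there is only one way to write $J=J_1^{[2]}:\phi$ with $\phi\mid v$ and $J_1$ a parameter ideal.
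\end{lemma}
\begin{proof}
Let $J=\Ann(\theta)$ with $\theta$ of degree $n$. If $n=1$, then $J=\m^{[2]}:\ell$ for the linear form $\ell\in J$. So let $n\ge2$.

The ideal $J$ kills $\theta\circ\Sq^1$. By \eqref{eq:dual}, $\theta\circ\Sq^1=\ell\theta$ for some $\ell\in\{0,a,b,c\}$. Thus $\theta$ vanishes on the image of $\nabla=\Sq^1+\ell$. Choose $\phi\in\{1,v\}$ if $\ell=0$, and $\phi\in\{\ell,v/\ell\}$ otherwise, so that $\deg\phi\equiv n\pmod2$.

For $f$ of degree $n$, we have $\kappa_2(\phi f)=0$ exactly when $\phi f$ is a square, that is, when $f=\phi f_0^2$. Every such $f$ is in the image of $\nabla$. Indeed, $\nabla$ is linear over squares. For $\ell=0$ its image contains $a^2$, $b^2$ and $v=\nabla(ab)$. For $\ell=a$ it contains $a=\nabla(1)$ and $bc=\nabla(b)$, and the other cases are symmetric. Hence $\theta$ factors through $f\mapsto\kappa_2(\phi f)$. This means that $\theta=\phi\,\Phi_2\theta_1$, with $\theta_1$ of degree $(n+\deg\phi-2)/2<n$. Take $J_1=\Ann(\theta_1)$.

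For uniqueness, suppose that $\theta=\phi\,\Phi_2\theta_1$ with $\phi\mid v$, and write $\Sq^1\phi=\ell\phi$. For $f$ of degree $n-1$, the form $\phi\,(\Sq^1+\ell)f=\Sq^1(\phi f)$ is a square. So $\theta\circ\Sq^1=\ell\theta$. If $J$ contains no linear form, this determines $\ell$, and parity then determines $\phi$. Finally $\theta_1$ is determined, because $f\mapsto\kappa_2(\phi f)$ hits every form of positive degree and there is only one nonzero functional of degree $0$.
\end{proof}

The ideal $J_1$ need not be closed under $\Sq^1$. The next lemma shows that this failure can occur in only one way.

\begin{lemma}\label{lem:stuck}
Let $J$ be a parameter ideal that is not closed under $\Sq^1$, and let $\phi\mid v^{q-1}$. Suppose that $I=J^{[q]}:\phi$ is a Steenrod closed parameter ideal. Then $J=\langle v,g\rangle$ with $g$ of odd degree, and $\phi\in\m^{[q]}$.
\end{lemma}
\begin{proof}
Clearly $q\ge2$. Let $J=\Ann(\theta)$ and $\eta=\theta\circ\Sq^1$. Since $\Sq^1$ is a derivation that does not preserve $J$, we have $\eta\notin R\theta$.

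Put $\theta'=\theta\circ\Sq$ and $J'=\Ann(\theta')$. For large $N$, the map $\Sq$ is a ring automorphism of $R/\m^N$. It sends $J'$ onto $J$, sends $\phi$ to a unit multiple of $\phi$, and sends $I$ onto itself. Hence $J'^{[q]}:\phi=I$. By \eqref{eq:dual}, $\phi\,\Phi_q\theta'$ is a multiple of $\phi\,\Phi_q\theta$. Taking the homogeneous component that contains $\eta$, we find a form $w$ of degree $q$ such that $\phi$ kills $\tau=\Phi_q\eta+w\,\Phi_q\theta$. Write $w=\ell^q+\sum_{0<i<q}w_ia^ib^{q-i}$ with $\ell$ linear or zero and $w_i\in\F_2$. Then
\[\tau=\Phi_q(\eta+\ell\theta)+\sum_{0<i<q}w_i\,a^ib^{q-i}\,\Phi_q\theta,\qquad v^{q-1}\tau=0.\]

Suppose that $v\notin J$, so $v\theta\ne0$. Applying \eqref{eq:indep} to $v^q\tau=0$ shows that all $w_i$ vanish. Then $v^{q-1}\in\Ann(\eta+\ell\theta)^{[q]}$, so $\m$ kills the nonzero functional $\eta+\ell\theta$ by Lemma~\ref{lem:basic}(1). Thus $\eta$ has degree $0$. But then $\eta=0$, because $\Sq^1(1)=0$, which is a contradiction. Hence $v\in J$.

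Suppose that $v\in\m J$, and write $J=\langle f,f'\rangle$ with $\deg f\le\deg f'$. Then $\deg f\le2$, so $\Sq^1f'\in J$ for degree reasons. If $\deg f'\ge3$, then $f\mid v$ and so $f\mid\Sq^1f$. If $\deg f'\le2$, then $\Sq^1f$ equals $f^2$ or lies above the socle degree. In each case $J$ is closed under $\Sq^1$, a contradiction. Therefore $J=\langle v,g\rangle$ for some form $g$, and $\Sq^1g\notin J$.

A form of given degree is determined modulo $v$ by its values at the three nonzero points of $\F_2^2$. For $g$ these values are all $1$. If $\deg g$ were even, $g$ would be congruent to a power of $u$, and $\Sq^1u=v$ would give $\Sq^1g\in J$. So $\deg g$ is odd.

Finally, $\Sq^1g$ has the socle degree of $J$. Since $g^q\in I$, we have $(\Sq^1g)^q\in I$. This says that $\phi\in(J:\Sq^1g)^{[q]}=\m^{[q]}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $I$ be a Steenrod closed parameter ideal. Apply Lemma~\ref{lem:descent} as often as possible. This gives $I=J^{[q]}:\phi$ with $\phi\mid v^{q-1}$, where either $J=\m$ or $J$ is not closed under $\Sq^1$. In the first case $I$ is in family (1). In the second, Lemma~\ref{lem:stuck} shows that $I=\langle v^q,g^q\rangle:\phi=\langle v^q/\phi,g^q\rangle$ is in family (2).

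Conversely, family (1) is Steenrod closed by Lemma~\ref{lem:basic}(3). For family (2), put $J=\langle v,g\rangle$. The generator $v^q/\phi$ is a product of linear forms, so it divides its total square. For degree reasons $\m\cdot\Sq(g)\subset J$. Since $\phi\in\m^{[q]}$, we get $\phi\Sq(g^q)\in J^{[q]}$, as required.

It remains to prove disjointness. By Euler's formula, $\Sq^1g$ has value $1$ at all three nonzero points of $\F_2^2$. No linear multiple of $g$ does, so $\langle v,g\rangle$ is not closed under $\Sq^1$. An ideal of family (2) descends to $\langle v,g\rangle$ through ideals containing no linear form, so this descent is the only one. An ideal of family (1) descends to $\m$ through Steenrod closed ideals. Hence no ideal is in both families.
\end{proof}

\begin{corollary}\label{cor:inv}
The $C_3$-invariant Steenrod closed parameter ideals of $R$ are the ideals $\m^{[q]}:v^j$ with $0\le j<q/2$, and the ideals $\langle v^k,u^l\rangle$ with $1\le k\le2^{\nu(l)}$ and $l$ not a power of $2$.
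\end{corollary}
\begin{proof}
The only invariant parameter ideal containing a linear form is $\m$. By uniqueness in Lemma~\ref{lem:descent}, every step in the descent of an invariant ideal is invariant, so $\phi=v^j$. Now apply Lemma~\ref{lem:basic}(2). In family (2), the degree $d$ of $g$ is any odd number $\ge3$, and $k=q-j\le q/2$. Since $g^2\equiv u^d\pmod v$, we have $g^q\equiv u^{dq/2}\pmod{v^k}$.
\end{proof}

\section{Recollection of Morava $E$-theory}\label{sec:E}

Let $W=\Z_2[\omega]$, where $\omega$ is a primitive cube root of unity, and let $\Lambda=W[[h]]$. Write $C(a_1,a_3)$ for the Weierstrass curve with $a_2=a_4=a_6=0$. The curve $C=C(3h,h^3-1)$ has discriminant $27(h^3-1)^3$. Its formal group $\widehat C$ is a universal deformation of height $2$ \cite[Section~2.1]{Be}.

Let $E$ be the associated Lubin--Tate spectrum, so $E^0=\Lambda$. The Morava stabilizer group acts on $E^0(-)$ by natural $W$-algebra automorphisms. It induces every $W$-automorphism $\sigma$ of $\Lambda$ with $\sigma^*\widehat C\cong\widehat C$.

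\begin{lemma}\label{lem:auts}
The stabilizer group contains elements $\alpha,\beta,\gamma$ with
\[\alpha(h)=\omega h,\qquad \beta(h)=\frac{h+2}{h-1},\qquad \gamma(h)=-h(1-h^3)^{-1/3}.\]
\end{lemma}
\begin{proof}
For $\alpha$ and $\beta$ this is due to Strickland; see \cite[Section~2.2]{Be}. With $\lambda=-(1-h^3)^{-1/3}$ we have $\gamma^*C=C(3h\lambda,\lambda^3)\cong C(3h,1)$. By V\'elu's formulas, the quotient of $C(3h,1)$ by the subgroup of order $3$ generated by $(0,0)$ has
\[c_4=81h(h^3+8),\qquad c_6=-729(h^6-20h^3-8).\]
These are $(\sqrt{-3})^4$ and $(\sqrt{-3})^6$ times the invariants of $C$, and $\sqrt{-3}\in W^\times$. Both curves are smooth over the normal domain $\Lambda$, so they are isomorphic. An isogeny of degree $3$ induces an isomorphism of formal groups over $\Lambda$.
\end{proof}

We have $E^0(BP)=\Lambda[[x,y]]/([2](x),[2](y))$. Here $x,y$ are the Euler classes of the complexified line bundles corresponding to $a,b$. Let $D$ be the quotient ring that classifies Drinfeld level-$2$ structures on $\widehat C$. We use the following standard facts \cite{Dr,HKR}.
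\begin{itemize}
\item $D$ is a complete regular local ring of dimension $2$, with maximal ideal $\n=(x,y)$ and residue field $\F_4$.
\item Over $D$, the series $[2](T)$ is a unit times $T(T-x)(T-y)(T-x')$, where $x'$ is the formal sum of $x$ and $y$.
\item $D$ is the integral closure of $\Lambda$ in the $2$-division field of $C$, whose Galois group is $\mathrm{GL}_2(\F_2)$.
\item The commuting actions of $C_3=A_4/P$ and of the stabilizer group on $E^0(BP)$ descend to $D$.
\end{itemize}

Put $B=D^{C_3}$ and $B_{\ge d}=B\cap\n^d$. The \emph{weight} $\wt(f)$ of $f\in B$ is its $\n$-adic order. Identifying the initial forms of $x,y$ with $a,b$ gives $\gr B=\F_4\otimes R^{C_3}$. This ring is free over $\F_4[u,v]$, with basis $1$ and any invariant cubic not proportional to $v$.

The square root of the discriminant of $C$ is fixed by $C_3$. Hence $B$ contains $\delta=\sqrt{1-h^3}$. Put $z=\delta-1$, so that
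\begin{equation}\label{eq:z}
z^2=-h^3-2z .
\end{equation}
For $d$ in the semigroup $S=\{0,2,3,4,\dots\}$, define $e_d$ by $e_{2i}=h^i$ and $e_{2i+3}=h^iz$.

\begin{lemma}\label{lem:B}
The initial form of $2$ is a nonzero scalar multiple of $v$. Every $f\in B$ is uniquely a series $\sum_{d\in S}\lambda_de_d$ with $\lambda_d\in W$, and $\wt(f)=\min_d(3\nu(\lambda_d)+d)$.
\end{lemma}
\begin{proof}
We have $[2](T)=2T-3hT^2+\cdots$. Comparing with the factorization above shows that the initial forms of $2$ and $h$ are nonzero multiples of $v$ and $u$. By \eqref{eq:z}, $z$ has weight $3$, and its initial form is not proportional to $v$. So the initial forms of the elements $2^ie_d$ are an $\F_4$-basis of $\gr B$. The claim follows by completeness.
\end{proof}

\section{Observations on almost invariant elements}\label{sec:almost}

Fix an irrational number $s$ with $0<s<1/3$. Let $B_s$ be the set of series $f=\sum_{d\in S}\lambda_de_d$ with $\lambda_d\in W[1/2]$ and $\nu(\lambda_d)+sd\to\infty$. Put
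\[\nu_s(f)=\min_d\,(\nu(\lambda_d)+sd).\]
For $f\ne0$ the minimum is attained at a single index, which we call $\deg_sf$.

By \eqref{eq:z}, $e_de_{d'}$ equals $e_{d+d'}$ or $-e_{d+d'}-2e_{d+d'-3}$. Since $3s<1$, it follows that $B_s$ is a complete ring on which $\nu_s$ and $\deg_s$ turn products into sums. Lemma~\ref{lem:B} gives
\begin{equation}\label{eq:wt}
\nu_s(f)\ge s\wt(f)\qquad\text{for } f\in B.
\end{equation}
An element $\sigma$ of the stabilizer group preserves weights, so $\nu_s(\sigma e_d)\ge sd$. The same holds for $\sigma^{-1}$. Hence $\sigma$ extends to an automorphism of $B_s$ that preserves $\nu_s$.

\begin{proposition}\label{prop:key}
Let $0\ne\mu\in B$, let $d=\deg_s\mu>0$, and let $e>0$ be real. Suppose that for each $\sigma\in\{\alpha,\beta,\gamma\}$ we can write
\[\sigma\mu=U\mu+\varepsilon\qquad\text{with } U,\varepsilon\in B\ \text{ and }\ \nu_s(\varepsilon)\ge\nu_s(\mu)+e.\]
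Then $e\le\nu(d)+1$.
\end{proposition}
\begin{proof}
The set $T=S\setminus(d+S)=\{0,2,3,\dots,d-1,d+1\}$ has $d$ elements. Dividing by the leading term of $\mu$ and iterating, we write every $f\in B_s$ uniquely as $Q\mu+r$ with $r$ in the span of the $e_j$, $j\in T$. The iteration converges because each step gains a fixed positive amount in $\nu_s$. Moreover $\nu_s(f)=\min(\nu_s(Q\mu),\nu_s(r))$, since the two summands have different $\deg_s$.

Thus $B_s/\mu B_s$ has dimension $d$ over $W[1/2]$. For $f\in B$, let $N_\mu(f)$ be the determinant of multiplication by $f$ on this space. The $(i,j)$-entry of its matrix has valuation at least $s(j-i)$, so $N_\mu(f)\in W$. The map $N_\mu$ is multiplicative and sends $\lambda\in W$ to $\lambda^d$. Below, $\equiv$ means that the difference has valuation at least $e$.

Let $\mu'=\mu+\varepsilon'$ with $\nu_s(\varepsilon')\ge\nu_s(\mu)+e$. If $fe_j=Q\mu+r$, then $fe_j=Q\mu'+r-Q\varepsilon'$ and $\nu_s(Q\varepsilon')\ge sj+e$. So replacing $\mu$ by $\mu'$ changes the $(i,j)$-entry by an element of valuation at least $s(j-i)+e$. Hence $N_{\mu'}(f)\equiv N_\mu(f)$.

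Now take $\sigma,U,\varepsilon$ as in the statement. Since $\nu_s(\sigma\mu)=\nu_s(\mu)$, we have $\nu_s(U)=0$. As $s$ is irrational, $\deg_sU=0$, so $U$ is a unit of $B_s$. Thus $\sigma\mu$ generates the same ideal as $\mu+U^{-1}\varepsilon$. Writing $N=N_\mu$, we obtain
\[N(f)=N_{\sigma\mu}(\sigma f)\equiv N(\sigma f)\qquad\text{for all } f\in B.\]

We apply this to three identities between units of $B$, which follow from Lemma~\ref{lem:auts}:
\begin{gather*}
\alpha(h-\omega^{j+1})=\omega(h-\omega^j),\qquad (h-1)\,\beta(h-\omega)=(1-\omega)(h-\omega^2),\\
\delta\,\gamma(\delta)=\pm1 .
\end{gather*}
Put $N_j=N(h-\omega^j)\in W^\times$. The first identity gives $N_{j+1}\equiv\omega^dN_j$. The second gives $N_0N_1\equiv(1-\omega)^dN_2$. Hence $N_0\equiv\lambda^d$, where $\lambda=\omega-\omega^2=1+2\omega$ satisfies $\lambda^2=-3$. Since $\delta^2=-\prod_j(h-\omega^j)$, we get $N(\delta)^2\equiv(-1)^d\lambda^{3d}$. The third identity gives $N(\delta)^2\equiv(\pm1)^d$. Therefore
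\[\lambda^{3d}\equiv(\pm1)^d .\]
If $d$ is even, the difference is $(-27)^{d/2}-1$, which has valuation $\nu(d)+1$. If $d$ is odd, $\lambda^{3d}$ is congruent to $1+2\omega$ modulo $4$, so the difference has valuation $1$.
\end{proof}

\section{The $k$-invariants in Morava $E$-theory}\label{sec:lift}

Let $X$ be as in Theorem~\ref{thm:RSY}, with $m-n\ge4$. Then $n\ge2$ by \cite[Proposition~7.11]{RSY}. The ideal $I(X)$ is not twisted, because the generators of a twisted ideal have consecutive degrees. By \cite[Section~4]{RSY}, it therefore has generators
\[v^{\epsilon_1}f_1^2\ \text{ of degree } n+1,\qquad v^{\epsilon_2}f_2^2\ \text{ of degree } m+1,\]
with $f_i\in R^{C_3}$ and $\epsilon_i\in\{0,1\}$. Put $p_i=v^{\epsilon_i}f_i$ and $d_i=\deg p_i$. The forms $p_1,p_2$ are coprime and invariant, and
\begin{equation}\label{eq:deg}
2d_1=n+1+3\epsilon_1,\qquad 2d_2=m+1+3\epsilon_2,\qquad 2\le d_1<d_2 .
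\end{equation}

Let $Z$ be the mapping cone of $EA_4\times_PX\to EA_4/P=BP$, with its action of $C_3$. The map $R\to H^*(X/P;\F_2)$ is onto, and its kernel is a parameter ideal with generators of degrees $n+1$ and $m+1$ \cite[Proposition~3.1]{RS}. This kernel contains $I=I(X)R$, so it equals $I$. Hence $\widetilde H^*(Z;\F_2)=I$.

Write $H^*=\widetilde H^*(Z;\Z_{(2)})$, and let $\Sq^3_\Z$ be the integral lift of $\Sq^3$.

\begin{lemma}\label{lem:int}
\begin{enumerate}
\item $\Sq^3_\Z$ is injective on the torsion subgroup of $H^{\mathrm{odd}}$.
\item There are classes $\hat p_i\in H^{2d_i}$ reducing to $p_i^2$. Any such classes generate $H^{2j}$ over $H^{\mathrm{even}}(BP;\Z_{(2)})$ for all $j<d_1+d_2-2$.
\end{enumerate}
\end{lemma}
\begin{proof}
No two of the numbers $0,n,m,n+m$ are adjacent, so $X$ has the rational Betti numbers of $S^n\times S^m$. The group $P=[A_4,A_4]$ acts trivially on one-dimensional representations of $A_4$. Hence $H^*$ has total rank $3$.

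Both generators of $I$ are killed by $\Sq^1$. So the Koszul resolution $0\to R\to R^2\to I\to0$ commutes with $\Sq^1$. The $\Sq^1$-homology of $R$ is one-dimensional, so that of $I$ has dimension at most $3$. The Bockstein spectral sequence therefore collapses at its second page. Thus reduction modulo $2$ is injective on the torsion of $H^*$, and its image on all of $H^*$ is $I\cap\ker\Sq^1$.

A nonzero torsion class of odd degree reduces to some $vf^2\ne0$. Since $\Sq^3(vf^2)=v^2f^2\ne0$, this proves (1).

The image of $H^{2j}$ consists of the squares $f^2\in I$ with $\deg f=j$. These include the $p_i^2$. Put $J=\langle p_1,p_2\rangle$. If $f^2\in I$, then $vf^2\in J^{[2]}$, so $\m f\subset J$ by Lemma~\ref{lem:basic}(1). For $j<d_1+d_2-2$ this forces $f\in J$. Now (2) follows from Nakayama's lemma.
\end{proof}

\begin{proposition}\label{prop:lift}
There are $\mu_1,\mu_2\in B$ with initial forms $p_1,p_2$ such that the ideal
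\[\mathfrak b=\mu_1B+\mu_2B+B_{\ge d_1+d_2-2}\]
is preserved by the stabilizer group.
\end{proposition}
\begin{proof}
Consider the Atiyah--Hirzebruch spectral sequence $H^*\otimes E^*\Rightarrow\widetilde E^*(Z)$. Its differentials take torsion values, and they change the parity of the column. The first one is $\Sq^3_\Z\otimes v_1$, as for complex cobordism. Here $v_1$ is a unit multiple of $h$ modulo $2$, so it is a nonzerodivisor in $E^*/2$.

By Lemma~\ref{lem:int}(1), this differential is injective on the torsion in the odd columns. Its kernel on an odd column is therefore torsion-free, and no differential can hit it. So every class in an even column is a permanent cycle. The $E$-cohomology groups of the skeleta of $Z$ are compact, so every such class is represented in $\widetilde E^*(Z)$.

Using periodicity, choose $\tilde\mu_i\in\widetilde E^0(Z)$ of filtration $2d_i$ representing $\hat p_i$. The form $p_i$ is invariant, so after averaging we may assume that $\tilde\mu_i$ is $C_3$-invariant. The spectral sequence is a module over that of $BP$. By Lemma~\ref{lem:int}(2), every element of $\widetilde E^0(Z)$ is an $E^0(BP)$-linear combination of $\tilde\mu_1,\tilde\mu_2$ modulo filtration $2(d_1+d_2-2)$.

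The classes $x,y\in E^0(BP)$ represent the integral lifts of $a^2,b^2$, and the part of $E^0(BP)$ of filtration $2j$ is $(x,y)^j$. So the composite $\widetilde E^0(Z)\to E^0(BP)\to D$ sends filtration $2j$ into $\n^j$. It sends $\tilde\mu_i$ to an element $\mu_i\in B$ with initial form $p_i$.

By naturality, the image of this composite is preserved by the stabilizer group. Hence so is its sum with $\n^{d_1+d_2-2}$, which equals $\mu_1D+\mu_2D+\n^{d_1+d_2-2}$. Taking $C_3$-invariants gives $\mathfrak b$.
\end{proof}

\section{The dimensions of free $A_4$-actions}\label{sec:dim}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
We may assume that $m-n\ge4$, and we use the notation of Section~\ref{sec:lift}. Put $\Delta=d_2-d_1$ and $L=\log_2(2d_2)$. By \eqref{eq:deg},
\[m-n\le2\Delta+3,\qquad L\le\log_2(m+4).\]
Throughout, $s$ is an irrational number in $(0,1/3)$. Write $\mu_1=\sum\lambda_de_d$. We first claim that
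\begin{equation}\label{eq:first}
\deg_s\mu_1>0\quad\Longrightarrow\quad sd_2\le\nu_s(\mu_1)+L .
\end{equation}
Put $e=sd_2-\nu_s(\mu_1)$, which we may assume is positive. Then $\deg_s\mu_1<d_2$, because $s\deg_s\mu_1\le\nu_s(\mu_1)$. We have $\mathfrak b\subset\mu_1B+B_{\ge d_2}$. By \eqref{eq:wt}, Proposition~\ref{prop:key} applies to $\mu_1$ and $e$, and it gives $e\le L$.

\emph{Part (1).} Suppose that $p_1$ is not a power of $v$. By Lemma~\ref{lem:B}, we have $3\nu(\lambda_d)+d=d_1$ for some $d>0$. Hence $\nu_s(\mu_1)<d_1/3\le\nu(\lambda_0)$, so $\deg_s\mu_1>0$ for every $s$. Letting $s\to1/3$ in \eqref{eq:first} gives $\Delta\le3L$. This proves (1).

\emph{Part (2).} By (1), we have $p_1=v^{k_0}$ for some $k_0\ge1$. By Theorem~\ref{thm:RSY}, $I(X)=\langle v^k,u^l\rangle$ with $k=2k_0-\epsilon_1$. Since $p_2$ is coprime to $v$, we have $\epsilon_2=0$. Thus $d_1=3k_0$, $d_2=l$ and $L=\log_2(m+1)$. Put $M=\nu(l)+1\le L$. It suffices to show that $k_0\le M$, so suppose that $k_0\ge M+1$.

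We have $\nu(\lambda_0)=k_0$, so $\nu_s(\mu_1)\le k_0$. Put $s_0=(k_0+L)/l$. For $s>s_0$, \eqref{eq:first} shows that $\deg_s\mu_1=0$, and hence $\nu_s(\mu_1)=k_0$.

The coefficient of $e_l$ in $\mu_2$ is a unit, since $v\nmid p_2$. So $\nu_s(\mu_2)=sl$ and $\deg_s\mu_2=l$, by \eqref{eq:wt}.

The ring $\gr B/\langle p_1,p_2\rangle$ is spanned by the initial forms of the elements $2^ie_j$ with $i<k_0$ and $j\in S\setminus(l+S)$. Among these only $2^{k_0-1}e_{l+1}$ has weight $\ge d_1+d_2-2$. By completeness,
\[\mathfrak b=\mu_1B+\mu_2B+W\,2^{k_0-1}e_{l+1}.\]
For each $\sigma$ in the stabilizer group we can therefore write
\[\sigma\mu_2=U\mu_2+V\mu_1+\lambda\,2^{k_0-1}e_{l+1},\qquad U,V\in B,\ \lambda\in W.\]
All terms other than $V\mu_1$ have weight at least $l$, so $\wt(V)\ge l-3k_0$. For $s>s_0$ this gives $\nu_s(V\mu_1)\ge s(l-3k_0)+k_0$. Proposition~\ref{prop:key}, applied to $\mu_2$, now yields
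\[\min\bigl(k_0(1-3s),\ k_0-1+s\bigr)\le M .\]
The second entry exceeds $M$. Letting $s\to s_0$ gives $k_0(1-3s_0)\le M$, which holds trivially if $s_0\ge1/3$. Multiplying by $l=3k_0+\Delta$ and rearranging, we obtain
\[\Delta\,(k_0-M)\le3k_0(L+M)\le6k_0L .\]

If $k_0\ge2M$, then $\Delta\le12L$. So $m-n\le24\log_2(m+1)+3\le25\log_2m$, contrary to the hypothesis.

If $k_0<2M$, we use $k_0/(k_0-M)\le M+1$ to get $\Delta\le6L(L+1)$. Then $2^{L-1}=l=3k_0+\Delta\le6L(L+2)$. This is false for $L\ge11$, and the proof is complete.
\end{proof}

The following construction extends the actions of $\SO(3)$ on the Stiefel manifolds of $2$-frames in $\R^3$, $\mathbb C^3$ and $\mathbb H^3$. For related uses of Stiefel manifolds, see \cite{ADU}.

\begin{proposition}\label{prop:exist}
Let $1\le k\le\rho(l)$, and suppose that $(k,l)$ is none of $(1,1)$, $(2,2)$, $(4,4)$, $(8,8)$. Then $\SO(3)$ acts freely and smoothly on $S^{3k-1}\times S^{2l-1}$.
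\end{proposition}
\begin{proof}
By the Hurwitz--Radon theorem, there is a bilinear map $\R^{\rho(l)}\times\R^l\to\R^l$ with $|\xi\eta|=|\xi||\eta|$. Restrict it to $\R^k\subset\R^{\rho(l)}$, and consider
\[Y=\{(\xi,\eta)\in S(\R^k\otimes\R^3)\times S(\R^l\otimes\R^3)\mid \xi_1\eta_1+\xi_2\eta_2+\xi_3\eta_3=0\}.\]
The group $\SO(3)$ acts on $Y$ through $\R^3$. Suppose that a nontrivial rotation fixes $(\xi,\eta)$. After conjugating, we may assume that its axis is the first coordinate axis. Then only $\xi_1$ and $\eta_1$ are nonzero, so $\xi_1\eta_1=0$, which is impossible. Hence the action is free.

For each $\xi\ne0$, the map $\eta\mapsto\sum\xi_i\eta_i$ is onto $\R^l$. So $Y$ is the sphere bundle of a stably trivial vector bundle of rank $2l$ over $S^{3k-1}$. If $2l\ge3k$, the rank exceeds the dimension of the base, and the bundle is trivial. If $k<\rho(l)$, the bundle extends over $S^{3k+2}$, and again it is trivial. The remaining case $2l<3k=3\rho(l)$ occurs only for $l=1,2,4,8$.
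\end{proof}

The four excluded pairs are not realizable, by \cite[Corollary~7.12]{RSY}.

\begin{proof}[Proof of Corollary~\ref{cor:C}]
Put $\rho'(l)=\min(2^{\nu(l)},2\nu(l)+2)$. In the range $m\ge2^{11}$ and $m-n>25\log_2m$, Theorems~\ref{thm:RSY} and~\ref{thm:B} show that a realizable pair is $(3k-1,2l-1)$ with $k\le\rho'(l)$. If $\nu(l)\le3$ or $\nu(l)\equiv3\pmod4$, then $\rho'(l)=\rho(l)$. So (1) follows from Proposition~\ref{prop:exist}.

For (2), we first count the realizable pairs with $m\le r$ and $m-n\le25\log_2r$. If one of $n+1,m+1$ has the form $2^i-2^j$, there are $O(\log^3r)$ possibilities. Otherwise, by Theorem~\ref{thm:RSY}, the ideal is $\langle v^k,u^l\rangle$ with $l$ not a power of $2$. Then $l\ge3k$, so $m-n\ge l$, which leaves $O(\log^2r)$ possibilities.

Up to $o(r)$, the number of realizable pairs therefore lies between $\sum_{l\le r/2}\rho(l)$ and $\sum_{l\le r/2}\rho'(l)$. The mean values of $\rho$ and $\rho'$ are
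\[\sum_{t\ge0}2^{-t-1}\rho(2^t)=\frac83,\qquad \sum_{t\ge0}2^{-t-1}\rho'(2^t)=\frac{11}4 .\qedhere\]
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ad} J. F. Adams, \emph{Vector fields on spheres}, Ann. of Math. \textbf{75} (1962), 603--632.
\bibitem{ADU} A. Adem, J. F. Davis and \"O. \"Unl\"u, \emph{Fixity and free group actions on products of spheres}, Comment. Math. Helv. \textbf{79} (2004), 758--778.
\bibitem{Be} A. Beaudry, \emph{Towards the homotopy of the $K(2)$-local Moore spectrum at $p=2$}, Adv. Math. \textbf{306} (2017); arXiv:1501.06082.
\bibitem{BL} M. Behrens and T. Lawson, \emph{Isogenies of elliptic curves and the Morava stabilizer group}, J. Pure Appl. Algebra \textbf{207} (2006), 37--49.
\bibitem{Bl} Z. B{\l}aszczyk, \emph{Free $\mathcal A_4$-actions on products of spheres}, Proc. Inst. Math. NAS Ukraine (2013).
\bibitem{Dr} V. G. Drinfeld, \emph{Elliptic modules}, Mat. Sb. \textbf{94} (1974), 594--627.
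\bibitem{HKR} M. J. Hopkins, N. J. Kuhn and D. C. Ravenel, \emph{Generalized group characters and complex oriented cohomology theories}, J. Amer. Math. Soc. \textbf{13} (2000), 553--594.
\bibitem{MS03} D. M. Meyer and L. Smith, \emph{Realization and nonrealization of Poincar\'e duality quotients of $\F_2[x,y]$ as topological spaces}, Fund. Math. \textbf{177} (2003), 241--250.
\bibitem{MS05} D. M. Meyer and L. Smith, \emph{Poincar\'e duality algebras, Macaulay's dual systems, and Steenrod operations}, Cambridge University Press, 2005.
\bibitem{MRW} H. R. Miller, D. C. Ravenel and W. S. Wilson, \emph{Periodic phenomena in the Adams--Novikov spectral sequence}, Ann. of Math. \textbf{106} (1977), 469--516.
\bibitem{Ol} R. Oliver, \emph{Free compact group actions on products of spheres}, Algebraic topology, Aarhus 1978, Lecture Notes in Math. \textbf{763}, Springer, 1979, 539--548.
\bibitem{RS} H. R\"uping and M. Stephan, \emph{Steenrod closed $C_3$-invariant parameter ideals in the mod $2$ cohomology of $\Z/2\times\Z/2$}, arXiv:2503.14349.
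\bibitem{RSY} H. R\"uping, M. Stephan and E. Yal\c{c}{\i}n, \emph{Steenrod closed parameter ideals in the mod-$2$ cohomology of $A_4$ and $\SO(3)$}, arXiv:2206.11802.
\end{thebibliography}

\end{document}
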